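\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Eff}{{\cal E}\! f\! f}
\newcommand{\N}{\mathbb{N}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newenvironment{proof}{\noindent {\bf Proof}. \nopagebreak }{\nopagebreak\hfill\rule{2mm}{3mm}\medskip}

\title{True Arithmetic in Pitts' Subtopos of the Effective Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
Each {\em local operator\/} $j$ in Hyland's effective topos $\Eff$ (\cite{Hyland}) determines a subtopos $\Eff _j$, and with it an interpretation of first-order arithmetic. The identity gives Kleene realizability and double negation gives classical truth. Strictly between the two lies an operator $\cal J$, generated by the final segments of $\N$, which was found by Pitts (\cite{Pitts}, 5.8).

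Lee and van Oosten (\cite{LvO}) discovered that $\Eff _{\cal J}$ {\em satisfies true arithmetic}: a first-order sentence holds in it exactly when it is true in the standard model. They obtain this from two theorems (we use the numbering of the arXiv version):
\begin{itemize}
\item[A.] $\cal J$ forces all arithmetical sets to be decidable (their 5.18).
\item[B.] If $j\leq\neg\neg$ forces all arithmetical sets to be decidable, then $\Eff _j$ satisfies true arithmetic (their 6.3).
\end{itemize}
For A they build realizers by means of a lemma on finite sequences of elements of the sets ${\cal J}\{ n\}$. For B they prove three statements by simultaneous induction on formulas, constructing realizers for each connective and quantifier, and invoking Hyland's theorem on Turing degrees for $\exists$.

Theorem A has since been sharpened. Van Oosten (\cite{vO14}), using the same lemma on sequences, showed that $\cal J$ decides precisely the hyperarithmetical sets. Faber and van Oosten (\cite{FvO}) rederived this from Kleene's type 2 existential quantifier, and Kihara (\cite{Kihara}) and Kihara and Ng (\cite{KiharaNg}) extended it to other filters. In a related direction, Nakata (\cite{Nakata}) studies the least local operators forcing semi-classical axioms. For true arithmetic in $\Eff _{\cal J}$, the only proof we know of is that of \cite{LvO}.

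The purpose of this note is to give a shorter proof, which goes through neither A nor B. It rests on two observations. First, for sentences built with $\neg$, $\wedge$ and $\exists$, having a realizer is trivially the same as being true; so all we need is that $\exists$ preserves decidability. Second, the statement ``if there is a witness, there is one below $m$'' can be written as a negation. It is then realized by $0$ for all large $m$, and the generator of $\cal J$ turns this into the existence of such an $m$ in $\Eff _{\cal J}$. The only realizer to be written down is $\lambda m.\langle m,0\rangle$. Theorem A becomes a corollary, and Theorem B, in its full generality, follows from the first observation and one unbounded search.

The results are those of \cite{LvO}. So is the idea that a bounded search gives the right answer for all large bounds, which occurs in their proof of A. The reduction of the connectives to $\neg ,\wedge ,\exists$ is folklore. The search used for B is the usual argument for Markov's principle; Swan (\cite{Swan}, section 5) gives a version of it for oracle modalities. Our contribution is to realize only the existence of the bound and to leave the rest to intuitionistic logic, which removes the lemma on sequences, the simultaneous induction and the Turing degrees. The structure theory of local operators in \cite{LvO} (basic operators, sights) is a separate matter, which we neither use nor reprove.

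Section 1 recalls how arithmetic is interpreted in $\Eff _j$. Section 2 gives a criterion for true arithmetic. Section 3 verifies it for Pitts' operator and deduces A, and section 4 proves B.

\subsection*{Notation}
For numbers $e$ and $a$, we write $ea$ for the value at $a$ of the partial recursive function with index $e$, and $\lambda v.t$ is an index for $v\mapsto t$, supplied by the S-m-n theorem. Pairs are coded by $\langle -,-\rangle$, with projections $(-)_0$ and $(-)_1$. For $p,q\subseteq\N$, the set $p\wedge q$ consists of all $\langle a,b\rangle$ with $a\in p$ and $b\in q$, and $p\to q$ consists of all $e$ such that $ea$ is defined and lies in $q$ for every $a\in p$. We put ${\uparrow}n=\{ m\, |\, m\geq n\}$. The characteristic function $\chi _D$ is $0$ on $D$ and $1$ elsewhere.

Formulas are in the language $0,S,+,\cdot$ of Heyting arithmetic HA. The letter $x$ stands for a tuple of variables and $k$ for a tuple of numbers, which we identify with their numerals. We abbreviate $\phi\to\bot$ to $\neg\phi$, and $\exists z(y+Sz=m)$ to $y<m$. The word {\em true\/} always refers to the standard model, whereas a formula {\em holds\/} in a topos if its universal closure is valid there.

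\section{Local operators and arithmetic in $\Eff _j$}
This section contains only standard material; see \cite{Hyland,vObook} for $\Eff$, and \cite{Johnstone}, A4.3--A4.4, for subtoposes.

A local operator in $\Eff$ is represented by a function $j:{\cal P}(\N )\to {\cal P}(\N )$ for which there are numbers $\alpha ,\eta ,\mu$ such that for all $p,q\subseteq\N$,
$$\alpha\in (p\to q)\to (jp\to jq),\qquad \eta\in p\to jp,\qquad \mu\in jjp\to jp.$$
Writing $a\star e$ for $\mu (\alpha ea)$, we have
\begin{equation}\label{bind}
\text{if $a\in jp$ and $e\in p\to jq$, then $a\star e$ is defined and lies in $jq$.}
\end{equation}
For $f,g:{\cal P}(\N )\to {\cal P}(\N )$, the inequality $f\leq g$ means that $\bigcap _p(fp\to gp)$ is nonempty. The operator $\neg\neg$ has value $\emptyset$ at $\emptyset$ and value $\N$ elsewhere, so $f\leq\neg\neg$ just says that $f\emptyset =\emptyset$.

{\em From now on, $j$ is a local operator with $j\leq\neg\neg$.} Thus $jp$ is nonempty if and only if $p$ is.

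We say that $j$ {\em forces a function $f:\N ^l\to\N$ to be total\/} if there is a recursive function $r$ with $r(k)\in j\{ f(k)\}$ for all $k$. It {\em forces a set $D$ to be decidable\/} if it forces $\chi _D$ to be total.

\begin{definition}\label{realdef}\em The set $|\phi |$ of {\em realizers\/} of a sentence $\phi$ is defined as follows. For an equation it is $\N$ or $\emptyset$, according as the equation is true or false; $|\bot |=\emptyset$; and
$$\begin{array}{rcl}
|\phi\wedge\psi | & = & |\phi |\wedge |\psi | \\
|\phi\to\psi | & = & |\phi |\to |\psi | \\
|\forall y\,\phi (y)| & = & \bigcap _n(\{ n\}\to |\phi (n)|) \\
|\phi\vee\psi | & = & j\big( (\{ 0\}\wedge |\phi |)\cup (\{ 1\}\wedge |\psi |)\big) \\
|\exists y\,\phi (y)| & = & j\big(\bigcup _n(\{ n\}\wedge |\phi (n)|)\big)
\end{array}$$\end{definition}

\begin{proposition}\label{standard} The axioms and rules of {\rm HA} are valid in $\Eff _j$. A formula $\phi (x)$ holds in $\Eff _j$ if and only if there is a recursive function $r$ with $r(k)\in |\phi (k)|$ for all $k$. In particular, a sentence holds if and only if it has a realizer.\end{proposition}
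\begin{proof} The first statement applies to every topos with a natural numbers object. For the second, recall that the sheaf reflection ${\bf a}:\Eff\to\Eff _j$ preserves finite limits and the natural numbers object $N$, and that subobjects of ${\bf a}X$ in $\Eff _j$ correspond, naturally in $X$, to $j$-closed subobjects of $X$ in $\Eff$. Under this correspondence $\wedge$, $\to$ and $\forall$ are those of $\Eff$, while $=$, $\bot$, $\vee$ and $\exists$ are those of $\Eff$ followed by closure. Now in $\Eff$ a subobject of $N^l$ is represented by a map $P:\N ^l\to {\cal P}(\N )$, the logical operations are given by Kleene's clauses, closure is composition with $j$, and $P$ represents all of $N^l$ exactly when some recursive $r$ satisfies $r(k)\in P(k)$ for all $k$. Equations and $\bot$ are $\neg\neg$-closed, hence already $j$-closed. This yields the clauses of \ref{realdef}.\end{proof}

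\section{A criterion for true arithmetic}
\begin{definition}\em A formula is {\em reduced\/} if it is built from equations by $\neg$, $\wedge$ and $\exists$. A formula $\phi$ is {\em decidable\/} in $\Eff _j$ if $\phi\vee\neg\phi$ holds there.\end{definition}

\begin{lemma}\label{reduced} A reduced sentence has a realizer if and only if it is true. If it is a true negation, every number realizes it.\end{lemma}
\begin{proof} The set $|\neg\phi |$ is $\N$ if $|\phi |$ is empty, and is empty otherwise. The set $|\phi\wedge\psi |$ is nonempty iff $|\phi |$ and $|\psi |$ are, and $|\exists y\,\phi (y)|$ is nonempty iff some $|\phi (n)|$ is. These are the classical truth conditions, so the lemma follows by induction.\end{proof}

\begin{proposition}\label{criterion} Suppose that whenever a reduced formula $\phi (x,y)$ is decidable in $\Eff _j$, so is $\exists y\,\phi (x,y)$. Then $\Eff _j$ satisfies true arithmetic.\end{proposition}
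\begin{proof} Equations are decidable in HA, and $\neg$ and $\wedge$ preserve decidability. So by the hypothesis, all reduced formulas are decidable in $\Eff _j$. For decidable $\phi$ and $\psi$, intuitionistic logic gives
$$\phi\vee\psi\leftrightarrow\neg (\neg\phi\wedge\neg\psi ),\qquad (\phi\to\psi )\leftrightarrow\neg (\phi\wedge\neg\psi ),\qquad \forall y\,\phi\leftrightarrow\neg\exists y\,\neg\phi ,$$
and $\bot$ is equivalent to $\neg (0=0)$. Working from the inside out, we can therefore rewrite any sentence as a reduced one which is equivalent to it both in $\Eff _j$ and in the standard model. Now apply \ref{reduced}.\end{proof}

\section{Pitts' local operator}
Let $F(p)=\bigcup _n({\uparrow}n\to p)$. Pitts' operator $\cal J$ is, by definition, the least local operator with $F\leq {\cal J}$. Since $F(\emptyset )=\emptyset$, we have $F\leq\neg\neg$ and hence ${\cal J}\leq\neg\neg$. These two inequalities for $\cal J$ are all we shall use.

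\begin{theorem}[Lee--van Oosten]\label{main} If $F\leq j\leq\neg\neg$, and in particular if $j={\cal J}$, then $\Eff _j$ satisfies true arithmetic.\end{theorem}
\begin{proof} We apply \ref{criterion}. Let $\phi (x,y)$ be reduced and decidable in $\Eff _j$, and consider the reduced formulas
$$\begin{array}{rcl}
\psi (x,m) & \equiv & \exists y\, (y<m\wedge\phi (x,y)) \\
\theta (x,m) & \equiv & \neg\big(\exists y\,\phi (x,y)\wedge\neg\psi (x,m)\big) .
\end{array}$$
Fix $k$. The sentence $\theta (k,m)$ is true for all sufficiently large $m$: for every $m$ if no $\phi (k,n)$ is true, and for every $m>n$ if $\phi (k,n)$ is true. By \ref{reduced}, $0$ realizes $\theta (k,m)$ for these $m$. In other words,
$$\lambda m.\langle m,0\rangle\;\in\; F\Big(\bigcup _m(\{ m\}\wedge |\theta (k,m)|)\Big) .$$
Take $c\in\bigcap _p(Fp\to jp)$. Then the single number $c(\lambda m.\langle m,0\rangle )$ realizes $\exists m\,\theta (k,m)$ for every $k$. So $\exists m\,\theta (x,m)$ holds in $\Eff _j$.

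The rest of the argument takes place inside $\Eff _j$. The formula $\psi (x,m)$ is decidable, by induction on $m$: indeed $\neg\psi (x,0)$ holds, and $\psi (x,Sm)$ is equivalent to $\psi (x,m)\vee\phi (x,m)$. Given $x$, take $m$ with $\theta (x,m)$. If $\psi (x,m)$, then $\exists y\,\phi (x,y)$. If $\neg\psi (x,m)$, then $\theta (x,m)$ gives $\neg\exists y\,\phi (x,y)$. So $\exists y\,\phi (x,y)$ is decidable.\end{proof}

\noindent This completes the proof that $\Eff _{\cal J}$ satisfies true arithmetic. Theorem A can now be read off.

\begin{corollary}\label{total} If $\Eff _j$ satisfies true arithmetic, then $j$ forces all arithmetical functions to be total, and hence all arithmetical sets to be decidable. In particular, $\cal J$ does so.\end{corollary}
\begin{proof} Let the graph of $f$ be defined by $\phi (x,y)$, which by classical logic we may take to be reduced. As $\forall x\exists y\,\phi (x,y)$ is true, it holds in $\Eff _j$, so there is a recursive $r$ with $r(k)\in j\big(\bigcup _n(\{ n\}\wedge |\phi (k,n)|)\big)$ for all $k$. By \ref{reduced}, every element of this union has first coordinate $f(k)$. Hence $\alpha (\lambda v.(v)_0)(r(k))\in j\{ f(k)\}$.\end{proof}

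\section{Other local operators}
Theorem B is the converse of \ref{total}. Here no bound on witnesses is provided, so we search for one.

\begin{theorem}[Lee--van Oosten]\label{general} If $j\leq\neg\neg$ forces all arithmetical sets to be decidable, then $\Eff _j$ satisfies true arithmetic.\end{theorem}
\begin{proof} Again we apply \ref{criterion}. Let $\phi (x,y)$ be reduced and decidable in $\Eff _j$, and let $D$ be the arithmetical set defined by $\exists y\,\phi (x,y)$. We have recursive functions $d$ and $r$ such that for all $k$ and $n$,
$$d(k,n)\in j\big( (\{ 0\}\wedge |\phi (k,n)|)\cup (\{ 1\}\wedge |\neg\phi (k,n)|)\big) ,\qquad r(k)\in j\{\chi _D(k)\} .$$
By the recursion theorem there is a partial recursive $s$ with
$$s(k,n)\;\simeq\; d(k,n)\star\lambda v.\left\{\begin{array}{ll}\eta\langle n,(v)_1\rangle & \text{if }(v)_0=0 \\ s(k,n+1) & \text{otherwise.}\end{array}\right.$$
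Suppose $k\in D$, say $\phi (k,n_0)$ is true. We claim that $s(k,n)$ is defined and realizes $\exists y\,\phi (k,y)$ for all $n\leq n_0$, by downward induction on $n$. In view of (\ref{bind}), it suffices that the displayed function of $v$ sends both $\{ 0\}\wedge |\phi (k,n)|$ and $\{ 1\}\wedge |\neg\phi (k,n)|$ into $|\exists y\,\phi (k,y)|$. For the first set this is the defining property of $\eta$. The second set is empty if $n=n_0$, by \ref{reduced}, and is covered by the induction hypothesis if $n<n_0$.

So if $k\in D$, then $s(k,0)$ realizes $\exists y\,\phi (k,y)$. If $k\notin D$, then $0$ realizes its negation, by \ref{reduced}. In either case, (\ref{bind}) shows that
$$r(k)\star\lambda v.\left\{\begin{array}{ll}\eta\langle 0,s(k,0)\rangle & \text{if }v=0 \\ \eta\langle 1,0\rangle & \text{otherwise}\end{array}\right.$$
is defined and realizes $\exists y\,\phi (k,y)\vee\neg\exists y\,\phi (k,y)$. This number is recursive in $k$, so $\exists y\,\phi (x,y)$ is decidable in $\Eff _j$.\end{proof}

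\begin{small}
\begin{thebibliography}{99}
\bibitem{FvO} E.~Faber and J.~van Oosten. Effective operations of type 2 in pcas. arXiv:1408.4984, 2014.
\bibitem{Hyland} J.M.E.~Hyland. The effective topos. In {\em The L.E.J.~Brouwer Centenary Symposium}, pages 165--216. North-Holland, 1982.
\bibitem{Johnstone} P.T.~Johnstone. {\em Sketches of an Elephant: A Topos Theory Compendium}. Oxford University Press, 2002.
\bibitem{Kihara} T.~Kihara. Lawvere-Tierney topologies for computability theorists. arXiv:2106.03061, 2021.
\bibitem{KiharaNg} T.~Kihara and M.~Ng. The game-theoretic Kat\v{e}tov order and idealised effective subtoposes. arXiv:2602.08138, 2026.
\bibitem{LvO} S.~Lee and J.~van Oosten. Basic subtoposes of the effective topos. {\em Annals of Pure and Applied Logic}, 164:866--883, 2013. arXiv:1201.2571.
\bibitem{Nakata} S.~Nakata. Local operators in topos theory and separation of semi-classical axioms in intuitionistic arithmetic. In {\em CSL 2024}, LIPIcs 288, pages 42:1--42:21, 2024.
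\bibitem{vObook} J.~van Oosten. {\em Realizability: An Introduction to its Categorical Side}. Elsevier, 2008.
\bibitem{vO14} J.~van Oosten. Realizability with a local operator of A.M.~Pitts. {\em Theoretical Computer Science}, 546:237--243, 2014.
\bibitem{Pitts} A.M.~Pitts. {\em The Theory of Triposes}. PhD thesis, University of Cambridge, 1981.
\bibitem{Swan} A.W.~Swan. Oracle modalities. arXiv:2406.05818, 2024.
\end{thebibliography}
\end{small}
\end{document}
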